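\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Amp}{Amp}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm{c}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathrm{H}^{1,1}}

\title{Nef b-divisors and currents --- A proof by the Hodge index theorem}
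\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xia's correspondence between nef and big b-divisors and closed positive currents on a compact K\"ahler manifold. The metric geometry of singularity types used in the original proof is replaced by an inequality between three nef classes, which follows from the Hodge index theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to deduce the main theorem of \cite{Xia26a} from the classical theory of currents and the Hodge index theorem.

Throughout, $X$ is a compact connected K\"ahler manifold, $n\geq 1$ is its dimension, and a \emph{current} is a closed positive $(1,1)$-current unless we say otherwise. A b-divisor $\D$ over $X$ consists of a class $\D_Y\in\HH(Y,\R)$ on every modification $\pi\colon Y\to X$, compatible with push-forward. A current $T$ gives a b-divisor $\D(T)$: on each $Y$, remove the divisorial part of $\pi^*T$ and take the class of what remains. Xia proved that all nef and big b-divisors arise in this way, and used this to extend the intersection theory of Dang--Favre \cite{DF22} to K\"ahler manifolds.

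\begin{theorem}[{\cite[Theorem~1.1]{Xia26a}}]\label{thm:A}
The b-divisor $\D(T)$ is nef for every current $T$ on $X$. Conversely, if $\D$ is a nef and big b-divisor over $X$, then $\D=\D(T)$ for some non-divisorial current $T$ in the class $\D_X$.
\end{theorem}

Two currents are \emph{$\I$-equivalent} if their generic Lelong numbers agree along all prime divisors over $X$. The remaining terminology is explained in Sections~\ref{sec:pre} and~\ref{subsec:def}.

\begin{theorem}[{\cite[Theorem~1.2]{Xia26a}}]\label{thm:B}
Let $\alpha\in\HH(X,\R)$ be modified nef, and let $T,T'\in\alpha$ be non-divisorial currents. Then $\vol T=\vol\D(T)$, and $\D(T)=\D(T')$ exactly when $T$ and $T'$ are $\I$-equivalent. Consequently, $T\mapsto\D(T)$ induces a bijection between
\begin{enumerate}
\item non-divisorial currents in $\alpha$ of positive volume, modulo $\I$-equivalence;
\item nef and big b-divisors $\D$ satisfying $\D_X=\alpha$.
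\end{enumerate}
\end{theorem}

The difficulty is the existence of $T$, and our candidate is the one found in \cite{Xia26a}. Currents with minimal singularities in the classes $\D_Y$ give a decreasing net of potentials $\varphi_Y$ on $X$, and $\varphi_Y$ has the required Lelong numbers along the divisors of $Y$. One must show that these numbers do not jump when passing to $\varphi=\inf_Y\varphi_Y$.

In \cite{Xia26a} this is done with the pseudometric $d_S$ on singularity types. The argument uses the completeness theorem of Darvas--Di Nezza--Lu \cite{DDNL21}, the $d_S$-continuity of $T\mapsto\D(T)$, the theory of $\I$-good singularities \cite{DX22,DX24}, and the invariance of volumes of currents under push-forward. These rest in turn on the monotonicity theorem \cite{WN19} and on pluripotential theory with prescribed singularities; see \cite{Xia26c} for a full account. The most direct argument against the jump that we know of is \cite[Lemma~2.1]{DXZ25}. It relies on \cite[Lemma~4.3]{DDNL21}, which produces a quasi-plurisubharmonic minorant for a weighted difference of two singular potentials.

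None of these results is used here. Our proof consists of two observations.
\begin{enumerate}
\item \emph{No volume is lost in the limit} (Lemma~\ref{lma:limit}). The Monge--Amp\`ere measure of $\varphi_Y$ is carried by $\{\varphi_Y=0\}$. These sets are compact and decreasing, so the mass stays on $\{\varphi=0\}$.
\item \emph{A jump of a Lelong number would cost volume} (Proposition~\ref{prop:lelong}). By Demailly's approximation theorem, this is a statement about intersection numbers of nef classes. It follows from $n-1$ applications of the Cauchy--Schwarz inequality (Lemma~\ref{lma:hodge}).
\end{enumerate}
The identity $\vol T=\vol\D(T)$ comes out of the same argument.

Both observations are known in stronger forms; our contribution is that the cases needed here have short direct proofs. The first is a special case of \cite[Proposition~4.8]{DDNL21}, and it can also be deduced from the description of Monge--Amp\`ere measures on contact sets in \cite{DNT21}. Estimates of the second kind were studied by Vu \cite{Vu21}. The sequel \cite{Xia26b}, which builds on the correspondence, obtains one with exponent $1/n$ in place of our $2^{1-n}$. The idea of iterating the Cauchy--Schwarz inequality is borrowed from B\l ocki \cite{Blo03} and from the non-Archimedean estimates of Boucksom--Jonsson \cite{BJ22}. Related rigidity statements on a fixed projective variety appear in \cite{Luo90,FKL16}.

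As in \cite{Xia26a}, the correspondence yields the approximation result on which an intersection theory can be based.

\begin{corollary}[{\cite[Corollary~1.3]{Xia26a}}]\label{cor:C}
Every nef b-divisor over $X$ is the limit of a decreasing sequence of nef and big Cartier b-divisors.
\end{corollary}

Finally, \cite{Xia26a} leaves open whether bigness is needed in Theorem~\ref{thm:A}. In Example~\ref{ex:DPS} we point out that it is, by a well-known example of Demailly--Peternell--Schneider.

\section{Preliminaries}\label{sec:pre}

We fix a K\"ahler form $\omega$ on $X$. This section states the classical results on which the two theorems will rest.

\subsection{Modifications and positivity}

Following \cite{Xia26a}, a \emph{modification} $\pi\colon Y\to X$ is a finite composition of blow-ups with smooth centers, so that $Y$ is again compact K\"ahler. We write $Z\geq Y$ if $Z\to X$ factors through $Y$. By Hironaka's theorems, the modifications form a directed set, and every non-zero coherent ideal becomes invertible on one of them. The cohomology of a blow-up gives, by induction,
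\begin{equation}\label{eq:H11}
\HH(Y,\R)=\pi^*\HH(X,\R)\oplus\bigoplus_{E\ \pi\text{-exceptional}}\R\{E\}.
\end{equation}

A \emph{prime divisor over $X$} is a prime divisor on some modification, identified with its strict transforms. We write $E\subset Y$ when $E$ is a prime divisor on $Y$. For a current $T$ on $X$, Siu's decomposition reads
\[
\pi^*T=\Reg\pi^*T+\sum_{E\subset Y}\nu(T,E)[E].
\]
The generic Lelong number $\nu(T,E)$ is the largest $c$ with $\pi^*T\geq c[E]$, and does not depend on $Y$. We call $T$ \emph{non-divisorial} if $\nu(T,E)=0$ for all $E\subset X$.

For two classes, $\alpha\leq\beta$ means that $\beta-\alpha$ contains a current. A class $\beta$ is \emph{modified nef} if $\beta+\epsilon\{\omega\}$ contains a non-divisorial current for every $\epsilon>0$. Such classes form a closed convex cone. This cone contains the push-forwards of nef classes by bimeromorphic morphisms, because the push-forward of a K\"ahler form is smooth in codimension one.

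We need the Hodge index theorem in its mixed form. It is proved for K\"ahler classes in \cite{DN06}, and extends to nef classes by continuity.

\begin{theorem}\label{thm:HIT}
Let $n\geq2$, let $A,N_1,\dots,N_{n-2}$ be nef classes on $X$, and put $q(\xi,\eta)=\xi\cdot\eta\cdot N_1\cdots N_{n-2}$. Then $q(A,\xi)^2\geq q(A,A)\,q(\xi,\xi)$ for all $\xi\in\HH(X,\R)$.
\end{theorem}

\subsection{Monge--Amp\`ere measures}

Let $\theta$ be a smooth closed real $(1,1)$-form. We write $\theta_u=\theta+\ddc u$ for $u\in\PSH(X,\theta)$, where $\ddc=\frac{\mathrm{i}}{2\pi}\partial\bar\partial$. Recall that $\{u\in\PSH(X,\theta):-C\leq\sup_Xu\leq0\}$ is compact in $L^1$ for every $C$.

The notation $T^n$ stands for the non-pluripolar product \cite[Section~1]{BEGZ10}. It is the Bedford--Taylor product wherever the potentials of $T$ are locally bounded, and it does not charge pluripolar sets. In particular, its total mass is unchanged when $T$ is pulled back to a modification, or when an effective $\R$-divisor is added to $T$. We use the following facts.

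\begin{itemize}
\item[(M1)] The measures $\theta_{\max(u,v)}^n$ and $\theta_u^n$ agree on $\{u>v\}$ \cite[Proposition~1.4]{BEGZ10}.
\item[(M2)] If psh functions $w_j$ decrease to a locally bounded psh function $w$, then $(\ddc w_j)^n\to(\ddc w)^n$ weakly \cite[Theorem~2.1]{BT82}.
\item[(M3)] If $w$ is psh and bounded near a closed ball $\overline B$, there is a psh function $\tilde w\geq w$ with $\tilde w=w$ outside $B$ and $(\ddc\tilde w)^n=0$ on $B$ \cite[Proposition~9.1]{BT82}.
\end{itemize}
For the next two facts, concerning the volume of a class, see \cite{Bou02} and \cite[Section~1]{BEGZ10}.
\begin{itemize}
\item[(V1)] The function $\vol$ on $\HH(X,\R)$ is continuous and increasing. It is positive on big classes and zero elsewhere, it equals $\beta^n$ on a nef class $\beta$, and it does not decrease under push-forward by bimeromorphic morphisms.
\item[(V2)] Every current $S\in\beta$ satisfies $\int_XS^n\leq\vol\beta$. If $\beta$ is big, it contains currents with \emph{minimal singularities}: their potentials dominate that of any other current in $\beta$ up to a constant. For these currents equality holds, and the potentials are locally bounded on a dense Zariski open set $\Amp(\beta)$.
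\item[(V3)] In a big and modified nef class, a current with minimal singularities is non-divisorial \cite[Propositions~3.2 and~3.6]{Bou04}.
\end{itemize}

\subsection{Singularities of potentials}

We write $\nu(u,E)=\nu(\theta_u,E)$, and $\I(u)$ is the sheaf of holomorphic germs $g$ with $|g|^2e^{-u}$ locally integrable. The relation $u\preceq_{\I}v$ means that $\I(\lambda u)\subseteq\I(\lambda v)$ for all $\lambda>0$. By \cite{BFJ08,GZ15}, it is equivalent to
\begin{equation}\label{eq:val}
\nu(u,E)\geq\nu(v,E)\quad\text{for all prime divisors $E$ over $X$}.
\end{equation}
As in \cite{Xia26a}, we use the two descriptions interchangeably, for currents as well as for potentials.

\begin{lemma}\label{lma:largest}
Let $(c_E)$ be real numbers indexed by a set of prime divisors over $X$. If the family
\[
\{u\in\PSH(X,\theta):u\leq0,\ \nu(u,E)\geq c_E\text{ for all $E$ in this set}\}
\]
is non-empty, it has a largest element.
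\end{lemma}

\begin{proof}
The family is closed in $L^1$. Indeed, $u_j\to u$ implies $\pi^*u_j\to\pi^*u$ by compactness on $Y$, so the inequality $\pi^*\theta_{u_j}\geq c_E[E]$ passes to the limit. By compactness, some member $u_0$ maximizes $\int_Xu\,\omega^n$. For any member $u$, the function $\max(u,u_0)$ is also a member. It therefore equals $u_0$ almost everywhere, hence everywhere.
\end{proof}

Given $\psi\in\PSH(X,\theta)$, take $c_E=\nu(\psi,E)$ for all $E$ over $X$. The largest element is the envelope $P_\theta[\psi]_{\I}$, and the \emph{volume} of the current $\theta_\psi$ is defined by
\begin{equation}\label{eq:volT}
\vol\theta_\psi=\int_X\left(\theta+\ddc P_\theta[\psi]_{\I}\right)^n.
\end{equation}

We also need Demailly's regularization. See \cite[Proposition~3.7 and its proof, Corollary~6.4]{Dem92}, and \cite[Section~1]{BEGZ10} for the formulation with multiplier ideals.

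\begin{theorem}\label{thm:Dem}
Let $T=\theta_\psi$ be a current. There are positive numbers $\epsilon_m\to0$ and quasi-psh functions $\psi_m\geq\psi$ such that
\[
T_m:=\theta+\epsilon_m\omega+\ddc\psi_m\geq0
\]
and locally $\psi_m=\frac1m\log\sum_i|g_i|^2+O(1)$, where the $g_i$ generate $\I(m\psi)$. If $\psi$ is bounded, then $\{T\}$ is nef.
\end{theorem}

We are free to enlarge the $\epsilon_m$. If $E\subset Y$ and $k_E$ is the order of the Jacobian of $\pi$ along $E$, then
\begin{equation}\label{eq:nu_m}
\nu(T,E)-\frac{k_E+1}{m}\leq\nu(T_m,E)=\frac{\ord_E\I(m\psi)}{m}\leq\nu(T,E).
\end{equation}
The upper bound holds because $\psi_m\geq\psi$. For the lower bound, write $E=\{z_1=0\}$ near a general point, so that $\pi^*\psi\leq\nu(T,E)\log|z_1|^2+O(1)$. After a change of variables, the integrability of $|g_i|^2e^{-m\psi}$ gives $\ord_Eg_i+k_E-m\nu(T,E)>-1$.

\section{Intersection numbers of nef classes}

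The following inequality says that two comparable nef classes with nearly the same positive volume are close. Its constant does not depend on the manifold, so it can be used on all modifications at once. We put $\gamma=2^{1-n}$.

\begin{lemma}\label{lma:hodge}
Let $A\leq B\leq H$ be nef classes on a compact connected K\"ahler manifold of dimension $n$. Then
\[
(A^n)^2\,\bigl((B-A)\cdot H^{n-1}\bigr)\leq4\,(H^n)^{3-\gamma}\,(B^n-A^n)^{\gamma}.
\]
\end{lemma}

\begin{proof}
A pseudoeffective class has non-negative product with any $n-1$ nef classes. Hence every product of $n$ classes chosen among $A,B,H$ lies between $A^n$ and $H^n$. We may assume that $A^n>0$ and, after scaling the three classes, that $H^n=1$. Put
\[
F=B-A,\qquad x_k=F\cdot A^k\cdot H^{n-1-k}\in[0,1]\quad(0\leq k\leq n-1).
\]

Fix $1\leq k\leq n-1$ and let $q(\xi,\eta)=\xi\cdot\eta\cdot A^{k-1}\cdot H^{n-1-k}$. Then $q(F,A)=x_k$, $q(F,H)=x_{k-1}$ and $q(F,F)=q(F,B)-x_k\geq-x_k$. By Theorem~\ref{thm:HIT}, the form
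\[
Q(\xi,\eta)=q(A,\xi)\,q(A,\eta)-q(A,A)\,q(\xi,\eta)
\]
is positive semidefinite. We have
\[
Q(F,F)\leq x_k^2+q(A,A)\,x_k=q(A,B)\,x_k\leq x_k,\qquad Q(H,H)\leq1.
\]
The Cauchy--Schwarz inequality gives $|Q(F,H)|\leq\sqrt{x_k}$, and therefore
\[
A^n\,x_{k-1}\leq q(A,A)\,x_{k-1}=q(A,H)\,x_k-Q(F,H)\leq2\sqrt{x_k}.
\]

Thus the numbers $y_k=(A^n/2)^2x_k$ satisfy $y_{k-1}\leq\sqrt{y_k}$, and $y_0\leq y_{n-1}^{\gamma}$. It remains to note that $y_{n-1}\leq x_{n-1}=B\cdot A^{n-1}-A^n\leq B^n-A^n$.
\end{proof}

\section{Transcendental b-divisors}

\subsection{The definitions}\label{subsec:def}

We keep the conventions of \cite{Xia26a}.

\begin{definition}
A \emph{b-divisor} $\D$ over $X$ is a family of classes $\D_Y\in\HH(Y,\R)$, indexed by the modifications of $X$, such that $\D_Z$ pushes forward to $\D_Y$ whenever $Z\geq Y$. Inequalities and limits of b-divisors are understood on each $Y$ separately. The \emph{volume} of $\D$ is
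\[
\vol\D=\inf_Y\vol\D_Y=\lim_Y\vol\D_Y,
\]
the net being decreasing by (V1). We call $\D$ \emph{big} if $\vol\D>0$.
\end{definition}

\begin{definition}
A b-divisor $\D$ is \emph{nef Cartier} if there is a modification $Y$ such that $\D_Y$ is nef and $\D_Z$ is its pull-back for all $Z\geq Y$. We then say that $\D$ is \emph{realized} on $Y$. A b-divisor is \emph{nef} if it is the limit of a net of nef Cartier b-divisors.
\end{definition}

A nef Cartier b-divisor realized on $Y$ has volume $(\D_Y)^n$. If $\D$ is nef, then each $\D_Y$ is a limit of push-forwards of nef classes, and so is modified nef.

Let $\D$ be any b-divisor. By \eqref{eq:H11}, there is a unique way of writing
\begin{equation}\label{eq:coeff}
\D_Y=\pi^*\D_X-\sum_{E\subset Y}a_E\{E\},\qquad a_E=0\text{ unless $E$ is $\pi$-exceptional}.
\end{equation}
By uniqueness and compatibility with push-forward, $a_E$ does not depend on $Y$. We call the $a_E$ the \emph{coefficients} of $\D$. Together with $\D_X$, they determine $\D$.

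\subsection{Volumes and Lelong numbers}

The b-divisor of a current $T$ on $X$ is given by
\begin{equation}\label{eq:DT}
\D(T)_Y=\{\Reg\pi^*T\}=\pi^*\{T\}-\sum_{E\subset Y}\nu(T,E)\{E\}.
\end{equation}
The last expression is compatible with push-forward. It also shows that $\D(T)\leq\D(T')$ whenever $T\preceq_{\I}T'$ and $\{T\}=\{T'\}$.

\begin{lemma}\label{lma:approx}
Let $T$ be a current and let $T_m$ be as in Theorem~\ref{thm:Dem}. Then the $\D(T_m)$ are nef Cartier, $\D(T_m)\geq\D(T)$, and $\D(T_m)\to\D(T)$. In particular, $\D(T)$ is nef. Moreover,
\[
\lim_{m\to\infty}\vol\D(T_m)=\vol\D(T)\geq\int_XT^n.
\]
\end{lemma}

\begin{proof}
Write $T=\theta_\psi$, and let $\mu\colon Z\to X$ be a modification on which $\I(m\psi)$ becomes invertible. Then $\mu^*T_m=R+[G]$, where $G$ is an effective $\mathbb{Q}$-divisor and $R$ is a current with bounded potentials. The class $\{R\}$ is nef and all pull-backs of $R$ are non-divisorial. So $\D(T_m)$ is nef Cartier, realized on $Z$ by $\{R\}$. By \eqref{eq:nu_m}, $\mu^*T-[G]$ is positive. Its class is at most $\{R\}$, so (V1) and (V2) give
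\begin{equation}\label{eq:massbound}
\int_XT^n\leq\vol\{R\}=\vol\D(T_m).
\end{equation}

On any modification $\pi\colon Y\to X$, the class $\D(T_m)_Y-\D(T)_Y$ is represented by
\[
\epsilon_m\pi^*\omega+\sum_{E\subset Y}\bigl(\nu(T,E)-\nu(T_m,E)\bigr)[E].
\]
By \eqref{eq:nu_m} this is positive, each term of the series tends to $0$, and the series is dominated termwise by the divisorial part of $\pi^*T$. Its mass therefore tends to $0$. This proves that $\D(T_m)\geq\D(T)$ and $\D(T_m)\to\D(T)$.

It follows that
\[
\vol\D(T)\leq\vol\D(T_m)\leq\vol\D(T_m)_Y\xrightarrow[m\to\infty]{}\vol\D(T)_Y.
\]
As $Y$ is arbitrary, $\vol\D(T_m)\to\vol\D(T)$. We conclude by \eqref{eq:massbound}.
\end{proof}

\begin{proposition}\label{prop:lelong}
Fix a class $\alpha\in\HH(X,\R)$ and a prime divisor $E$ over $X$. There is a constant $C$ such that all currents $T\preceq_{\I}T'$ in $\alpha$ satisfy
\[
\bigl(\vol\D(T)\bigr)^2\,\bigl(\nu(T,E)-\nu(T',E)\bigr)\leq C\bigl(\vol\D(T')-\vol\D(T)\bigr)^{\gamma}.
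\]
\end{proposition}

\begin{proof}
Choose a modification $\pi\colon Y\to X$ with $E\subset Y$, and a K\"ahler class $H_0$ on $Y$ with $H_0\geq\pi^*(\alpha+\{\omega\})$. Apply Theorem~\ref{thm:Dem} to $T$ and $T'$ with a common sequence $\epsilon_m$, and take $m$ so large that $\epsilon_m\leq1$. Choose $Z\geq Y$ on which both $\D(T_m)$ and $\D(T'_m)$ are realized. Let
\[
A=\D(T_m)_Z,\qquad B=\D(T'_m)_Z,
\]
and let $H$ be the pull-back of $H_0$ to $Z$. These classes are nef, and $B\leq H$ by \eqref{eq:DT}. Furthermore,
\[
B-A=\sum_{E'\subset Z}\bigl(\nu(T_m,E')-\nu(T'_m,E')\bigr)\{E'\}.
\]
All the coefficients are non-negative, because the multiplier ideals of $T$ are contained in those of $T'$. Hence $A\leq B$. Keeping only the term $E'=E$ and using the projection formula, we find
\[
(B-A)\cdot H^{n-1}\geq\bigl(\nu(T_m,E)-\nu(T'_m,E)\bigr)\,\bigl(\{E\}\cdot H_0^{n-1}\bigr).
\]
Lemma~\ref{lma:hodge} now gives the desired inequality with $T_m,T'_m$ in place of $T,T'$, and with
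\[
C=\frac{4\,(H_0^n)^{3-\gamma}}{\{E\}\cdot H_0^{n-1}}.
\]
Let $m\to\infty$, using \eqref{eq:nu_m} and Lemma~\ref{lma:approx}.
\end{proof}

\section{The correspondence}

\subsection{The envelope of a b-divisor}\label{subsec:env}

Let $\D$ be a nef and big b-divisor with coefficients $a_E$. Every $\D_Y$ is then big and modified nef. Choose a smooth form $\theta$ in $\alpha=\D_X$, and set
\[
\F_Y=\{u\in\PSH(X,\theta):u\leq0,\ \nu(u,E)\geq a_E\text{ for all }E\subset Y\},\qquad\F=\bigcap_Y\F_Y.
\]

\begin{lemma}\label{lma:level}
The family $\F_Y$ has a largest element $\varphi_Y$, and
\begin{enumerate}
\item $\nu(\varphi_Y,E)=a_E$ for all $E\subset Y$;
\item the measure $\theta_{\varphi_Y}^n$ has mass $\vol\D_Y$ and is carried by $\{\varphi_Y=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1}. We construct $\varphi_Y$ and determine its singularities.

Put $G=\sum_{E\subset Y}a_EE$, a finite sum. Let $S$ be a current with minimal singularities in $\D_Y$, and write $\pi_*S=\theta_v$ with $v\leq0$. The difference $\pi^*\theta_v-S$ is closed, of order zero, and supported on the exceptional divisors. By the support theorem \cite[Chapter~III, Corollary~2.14]{Dem12}, it is a linear combination of these divisors. Comparing classes by \eqref{eq:H11} and \eqref{eq:coeff}, we get
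\[
\pi^*\theta_v=S+[G].
\]
Since $S$ is non-divisorial by (V3), we have $\nu(v,E)=a_E$ for all $E\subset Y$. In particular, $G$ is effective and $v\in\F_Y$. So $\varphi_Y$ exists by Lemma~\ref{lma:largest}, and $\varphi_Y\geq v$. This inequality gives (1).

It also shows that the positive current $\pi^*\theta_{\varphi_Y}-[G]\in\D_Y$ is less singular than $S$, and so has minimal singularities. By (V2), $\theta_{\varphi_Y}^n$ has mass $\vol\D_Y$, and $\varphi_Y$ is locally bounded on a dense Zariski open set $U\subseteq X$.

\textbf{Step 2}. We show that $\theta_{\varphi_Y}^n$ vanishes near each point $x\in U$ with $\varphi_Y(x)<0$. This suffices, since $X\setminus U$ is pluripolar.

Write $\theta=\ddc\rho$ near $x$, with $\rho$ smooth, and put $w=\rho+\varphi_Y$. By upper semicontinuity, $\sup_{\overline B}w<\inf_{\overline B}\rho$ for a small ball $B\Subset U$ around $x$. Take $\tilde w$ as in (M3). By the maximum principle, $\tilde w\leq\sup_{\overline B}w<\rho$ on $B$. The function equal to $\tilde w-\rho$ on $B$ and to $\varphi_Y$ elsewhere is thus $\theta$-psh and non-positive. It differs from $\varphi_Y$ by a bounded function, so it lies in $\F_Y$. As it dominates $\varphi_Y$, it equals $\varphi_Y$. Hence $\theta_{\varphi_Y}^n=0$ on $B$.
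\end{proof}

\begin{lemma}\label{lma:limit}
The family $\F$ has a largest element $\varphi$, and $\int_X\theta_\varphi^n\geq\vol\D$.
\end{lemma}

\begin{proof}
\textbf{Step 1}. We obtain $\varphi$ as the limit of a sequence.

The net $(\varphi_Y)_Y$ is decreasing, and $\sup_X\varphi_Y=0$ by Lemma~\ref{lma:level}(2). By compactness, $c=\inf_Y\int_X\varphi_Y\,\omega^n$ is finite. Choose $Y_1\leq Y_2\leq\cdots$ along which the integrals tend to $c$. The functions $\varphi_j=\varphi_{Y_j}$ decrease to some $\varphi\in\PSH(X,\theta)$ with $\int_X\varphi\,\omega^n=c$.

Given $Y$ and $j$, some modification dominates both $Y$ and $Y_j$, so $\int_X\min(\varphi_j,\varphi_Y)\,\omega^n\geq c$. Letting $j\to\infty$, we get $\int_X\min(\varphi,\varphi_Y)\,\omega^n\geq\int_X\varphi\,\omega^n$, which forces $\varphi\leq\varphi_Y$. Thus $\varphi\in\F$. Every element of $\F$ lies below all the $\varphi_j$, hence below $\varphi$.

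\textbf{Step 2}. We bound the mass from below.

Let $V\leq0$ be a $\theta$-psh function with minimal singularities, and put
\[
u_j=\max(\varphi_j,V-1),\qquad u=\max(\varphi,V-1).
\]
These functions have minimal singularities and $u_j$ decreases to $u$. By (V2) and (M2), $\theta_{u_j}^n\to\theta_u^n$ weakly on $\Amp(\alpha)$. All these measures are carried by $\Amp(\alpha)$ and have the same mass $\vol\alpha$, so they converge weakly on $X$.

The sets $K_j=\{\varphi_j=0\}=\{\varphi_j\geq0\}$ are compact, and they decrease to $K=\{\varphi=0\}$. Since $\varphi_j>V-1$ on $K_j$, (M1) and Lemma~\ref{lma:level}(2) give
\[
\theta_{u_j}^n(K_i)\geq\theta_{u_j}^n(K_j)=\theta_{\varphi_j}^n(K_j)=\vol\D_{Y_j}\geq\vol\D\qquad(j\geq i).
\]
As $K_i$ is compact, letting $j\to\infty$ yields $\theta_u^n(K_i)\geq\vol\D$. Letting $i\to\infty$ and using (M1) again, we obtain $\theta_\varphi^n(K)=\theta_u^n(K)\geq\vol\D$.
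\end{proof}

\subsection{The proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The first assertion is part of Lemma~\ref{lma:approx}. For the second, keep the notation of Section~\ref{subsec:env} and put $T=\theta_\varphi$. For every modification $Y$,
\[
\vol\D\leq\int_XT^n\leq\vol\D(T)\leq\vol\D(\theta_{\varphi_Y})\leq\vol\D_Y.
\]
The first two inequalities are Lemmas~\ref{lma:limit} and~\ref{lma:approx}. The third holds because $\varphi\leq\varphi_Y$, and the fourth because $\D(\theta_{\varphi_Y})_Y=\D_Y$ by Lemma~\ref{lma:level}(1). Taking the infimum over $Y$, we find
\begin{equation}\label{eq:equalvol}
\int_XT^n=\vol\D(T)=\vol\D>0.
\end{equation}

Fix a prime divisor $E$ over $X$. For every $Y$ with $E\subset Y$, apply Proposition~\ref{prop:lelong} to $T$ and $\theta_{\varphi_Y}$:
\[
0\leq(\vol\D)^2\,\bigl(\nu(T,E)-a_E\bigr)\leq C\,(\vol\D_Y-\vol\D)^{\gamma}.
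\]
The constant $C$ does not depend on $Y$, so the right-hand side tends to $0$ along the net. Hence $\nu(T,E)=a_E$ for all $E$. By \eqref{eq:coeff} and \eqref{eq:DT}, $T$ is non-divisorial and $\D(T)=\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $T=\theta_\psi\in\alpha$ be non-divisorial. By \eqref{eq:DT}, we have $\D(T)_X=\alpha$, and the coefficients of $\D(T)$ are the numbers $\nu(T,E)$. The same applies to $T'$. Therefore $\D(T)=\D(T')$ exactly when $T$ and $T'$ are $\I$-equivalent. This is also the argument of \cite{Xia26a}.

Put $\varphi=P_\theta[\psi]_{\I}$, so that $\vol T=\int_X\theta_\varphi^n$ by \eqref{eq:volT}. If $\D(T)$ is big, then $\varphi$ is by definition the largest element of the family $\F$ attached to $\D(T)$, and \eqref{eq:equalvol} gives $\vol T=\vol\D(T)$. If $\D(T)$ is not big, then Lemma~\ref{lma:approx} and $\varphi\preceq_{\I}\psi$ give
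\[
0\leq\vol T\leq\vol\D(\theta_\varphi)\leq\vol\D(T)=0.
\]
So the map from (1) to (2) is well defined and injective. It is surjective by Theorem~\ref{thm:A} and the equality of volumes.
\end{proof}

\begin{remark}
In \cite{Xia26a} it is also shown that the current in Theorem~\ref{thm:A} can be taken $\I$-good. This holds for our current $\theta_\varphi$: it has positive mass, and $P_\theta[\varphi]=P_\theta[\varphi]_{\I}$. Here $P_\theta[\varphi]$ is the upper envelope of the $\theta$-psh functions $u\leq0$ with $u\leq\varphi+O(1)$. Indeed, the families defining both envelopes contain $\varphi$ and are contained in $\F$, so both envelopes equal $\varphi$.
\end{remark}

\subsection{The non-big case}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $\D$ be nef, with coefficients $a_E$. For $j\geq1$, the b-divisor $\D+j^{-1}\D(\omega)$ is nef, has volume at least $j^{-n}\int_X\omega^n$, and has the same coefficients. By Theorem~\ref{thm:A}, it equals $\D(T^{(j)})$ for a current $T^{(j)}\in\D_X+j^{-1}\{\omega\}$ with $\nu(T^{(j)},E)=a_E$ for all $E$. By \eqref{eq:val}, the multiplier ideal $\mathfrak a_m$ of $mT^{(j)}$ does not depend on $j$.

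Choose integers $m_j\to\infty$, each dividing the next, so large that the $m_j$-th approximation of $T^{(j)}$ in Theorem~\ref{thm:Dem} can be formed with $\epsilon_{m_j}=1/j$. Let $\D_j$ be the b-divisor of this approximation. By Lemma~\ref{lma:approx}, it is nef Cartier and big. By \eqref{eq:nu_m},
\[
(\D_j)_Y=\pi^*\Bigl(\D_X+\frac2j\{\omega\}\Bigr)-\sum_{E\ \pi\text{-exceptional}}\frac{\ord_E\mathfrak a_{m_j}}{m_j}\{E\},
\]
and the coefficient $m_j^{-1}\ord_E\mathfrak a_{m_j}$ tends to $a_E$. It increases with $j$, by the subadditivity theorem $\mathfrak a_{km}\subseteq\mathfrak a_m^k$ of \cite{DEL00}. Hence $\D_j$ decreases to $\D$.
\end{proof}

\begin{example}\label{ex:DPS}
By \cite[Example~1.7]{DPS94}, there is a ruled surface $X$ containing a curve $\Gamma$ such that $\{\Gamma\}$ is nef and $[\Gamma]$ is the only current in this class. Let $\D$ be the nef Cartier b-divisor realized on $X$ by $\{\Gamma\}$. If $\D=\D(T)$ for some current $T$, then $\Reg T$ is a non-divisorial current in $\{\Gamma\}$, which is impossible. So Theorem~\ref{thm:A} fails without the bigness assumption.
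\end{example}

\end{document}
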